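\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\nn}{\bm n}
\newcommand{\CC}{\mathsf C}
\newcommand{\cf}{\mathfrak c}
\newcommand{\af}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\inc}{^{\rm inc}}
\newcommand{\dd}{\,{\rm d}}

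\title{Frequency-independent iteration counts for regularized boundary integral equations in elastic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regularized boundary integral equations (BIE) for elastic scattering are meant to keep iterative solvers fast at high frequency, but the evidence for this has been numerical. We construct a regularized BIE, uniquely solvable at all frequencies, for every smooth obstacle in two or three dimensions, whether rigid, traction-free or penetrable. For every incident plane wave, GMRES reaches a prescribed relative residual in a number of iterations that is independent of the frequency. No convexity or nontrapping assumption is made. We also bound the error. With a small frequency-independent shift, $n$ iterations give the far field with mean square error $O(n^{-\alpha})$, where any $\alpha<1/3$ can be achieved. The mean is taken over incident directions and over a frequency band $[W,2W]$, and the constant is independent of $W$. The regularizer is an explicit function of the Laplace--Beltrami operator that damps the glancing pressure and shear waves.
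\end{abstract}

\section{Introduction}

Boundary Integral Equations (BIE) turn a time-harmonic elastic scattering problem into a dense linear system on the surface of the obstacle. At high frequency this system is solved by a Krylov method, usually GMRES \cite{SS}. Fast summation controls the cost of one iteration. The remaining question is how the number of iterations depends on the frequency $\omega$.

The usual way to reduce this number is to compose the boundary operators with a regularizing operator, often a square root of a tangential operator with a complexified wave-number. See \cite{AD,BT} for acoustics and \cite{CDL,BY} for elasticity. Dom\'inguez and Turc \cite{DT} combined this idea with the Helmholtz decomposition approach of \cite{LL,DLL}. They obtained robust equations of the second kind for rigid and traction-free smooth curves, and later for penetrable ones \cite{DT2}. Their theorems concern a fixed frequency, and the behavior for large $\omega$ is studied by experiment.

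Rigorous frequency-explicit iteration counts are mostly confined to the Helmholtz equation. Galkowski, M\"uller and Spence \cite{GMS} proved that $O(\omega^{1/3})$ iterations suffice for the combined field equation on analytic sound-soft obstacles of positive curvature. For trapping obstacles, Marchand, Galkowski, Spence and Spence \cite{MGSS} observed algebraic growth, and proved an algebraic upper bound under assumptions on the eigenvalues. They list the role of the incident wave, and the relation between residual and error, as not rigorously understood. Uniform counts are known for two-level Schwarz methods in the volume \cite{GST}, where each iteration includes a global coarse Helmholtz solve. These analyses all use, in some form, a bound on an inverse operator. Under trapping such bounds are at best polynomial for most frequencies \cite{LSW}. In elasticity, Rayleigh waves produce resonances converging to the real axis even for a traction-free ball \cite{SV}.

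In this paper we obtain frequency-independent counts without estimating an inverse. For any smooth obstacle with connected exterior in $\R^2$ or $\R^3$, and for Dirichlet, Neumann or transmission conditions, we construct an invertible regularized equation $\cA x=b$ in $L^2(\Gamma)$ with the following two properties.
\begin{itemize}
\item For \emph{every} $\omega\ge1$ and \emph{every} incident plane wave, GMRES reaches the relative residual $\varepsilon$ in $O(\varepsilon^{-2}\log^{d-1}(1/\varepsilon))$ iterations, where $d$ is the dimension (Theorem~\ref{th:res}).
\item After $n$ iterations with a small shift, the mean square error in the far field is $O\big((n^{-1}\log^2n)^{1/(2\beta+1)}\big)$ (Theorem~\ref{th:far}). Here $\beta>1$ is a free parameter of the regularizer, and the mean is over incident directions and $\omega\in[W,2W]$.
\end{itemize}
The constants do not depend on $\omega$ or $W$. The statements also hold for Galerkin discretizations with a frequency-independent number of unknowns per wavelength. To our knowledge no such result was known for a general smooth obstacle, in elasticity or in acoustics. The price of uniformity is an algebraic dependence on the tolerance.

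The proof has three parts. First, the norms of layer operators grow with $\omega$ because of glancing waves \cite{HT}. We remove this growth with a regularizer that vanishes at the glancing frequencies faster than the usual square root. The underlying trace estimate is related to the restriction bounds of \cite{CHT,Ta,Ga}. Second, we impose the boundary condition weakly, as in \cite{BBS}, or use the transmission form of \cite{CS}, so that $\cA$ is accretive. Physical data then lie in the range of the square root of the dissipation. This is a source condition in the sense of regularization theory \cite{EHN}, and we exploit it by the elementary form of Kato smoothing \cite{Ka}. Third, we show that the boundary data of the exact solution are bounded on average whatever the geometry, a counterpart of the invariance of the mean dwell time known in physics \cite{Pi}. The glancing modes, where the regularizer degenerates, are discarded by counting dimensions.

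Section~\ref{s:navier} states the scattering problems. Section~\ref{s:BIO} collects the estimates for layer potentials and Helmholtz Boundary Integral Operators (BIOs). Section~\ref{s:BIE} introduces the formulations and proves that they are robust and uniformly bounded. Section~\ref{s:GMRES} contains the two main theorems. The trace estimate is proved in the appendix.

\section{Navier equations}\label{s:navier}

Let $d\in\{2,3\}$ and let $\Omega=\Omega^-\subset\R^d$ be a bounded open set with $C^\infty$ boundary $\Gamma$, outward normal $\nn$ and connected exterior $\Omega^+$. For Lam\'e constants with $\mu>0$ and $d\lambda+2\mu>0$ put
\[
\bm\sigma(u)=\mu(\nabla u+\nabla u^\top)+\lambda(\divv u)I,\qquad Lu=\divv\bm\sigma(u),\qquad Tu=\bm\sigma(u)\nn .
\]
The Navier equation is $Lu+\omega^2u=0$. The wave speeds are $c_p=(\lambda+2\mu)^{1/2}$ and $c_s=\mu^{1/2}$, and the wave-numbers are $k_j=\omega/c_j$ for $j\in\{p,s\}$.

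Let $g_k$ be convolution with the outgoing fundamental solution of $-\Delta-k^2$. Write $D=-i\nabla$, $\Pi_p(\xi)=\xi\xi^\top/|\xi|^2$ and $\Pi_s=I-\Pi_p$. The outgoing inverse of $-L-\omega^2$ has the Helmholtz decomposition
\begin{equation}\label{eq:G}
G=\sum_jc_j^{-2}\,\Pi_j(D)\,g_{k_j}=\mu^{-1}g_{k_s}+\omega^{-2}\nabla\divv\,(g_{k_s}-g_{k_p}).
\end{equation}
A solution $w$ satisfying Kupradze's radiation condition has the expansion
\[
w(r\theta)=r^{-(d-1)/2}\sum_je^{ik_jr}w_j^\infty(\theta)+O(r^{-(d+1)/2}),\qquad \Pi_j(\theta)w_j^\infty(\theta)=w_j^\infty(\theta),
\]
for $\theta$ in the unit sphere $\Sp$. Its far field $w^\infty=w_p^\infty+w_s^\infty$ lies in $\cG:=L^2(\Sp)^d$. The following facts are classical \cite{Ku,Le}. The radiated power is
\begin{equation}\label{eq:power}
\Im\int_{|x|=R}Tw\cdot\overline w=\omega\sum_jc_j\|w_j^\infty\|^2\qquad(R\text{ large}).
\end{equation}
A radiating solution in $\Omega^+$ with zero far field vanishes. For a compactly supported source $s$,
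\begin{equation}\label{eq:ff}
(Gs)_j^\infty(\theta)=C_d\,c_j^{-2}k_j^{(d-3)/2}\,\Pi_j(\theta)\,\widehat s(k_j\theta),\qquad |C_d|=\tfrac12(2\pi)^{-(d-1)/2}.
\end{equation}

Given an entire solution $u\inc$, we seek a solution $u$ in $\Omega^+$ such that $u-u\inc$ is radiating and one of the following conditions holds. Here $\gamma^\pm$ denote the traces from $\Omega^\pm$.
\begin{enumerate}
\item[(D)] Rigid obstacle: $\gamma^+u=0$.
\item[(N)] Traction-free obstacle: $T^+u=0$.
\item[(P)] Penetrable obstacle: $L'u+\omega^2u=0$ in $\Omega$, with $\gamma^+u=\gamma^-u$ and $T^+u=\varrho\,T'u$.
\end{enumerate}
In (P), primes refer to a second admissible pair of Lam\'e constants, normalized by the density $\varrho>0$ of the inclusion. Each problem has a unique solution \cite{Ku,CS}. We denote the far field of $u-u\inc$ by $u^\infty$. A \emph{plane wave} is a field $p\,e^{ik_j\theta\cdot x}$ with $\theta\in\Sp$, $|p|=1$ and $\Pi_j(\theta)p=p$.

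\begin{remark}
Throughout, $\omega\ge1$ and $h:=1/\omega$. We fix a number $\beta>1$. The constants in $\lesssim$, $\gtrsim$ and $\simeq$ depend only on $\Gamma$, the material constants, $\beta$ and fixed cutoff functions.
\end{remark}

Let $\Delta_\Gamma$ be the Laplace--Beltrami operator, acting on Cartesian components, and put $\Lambda=(I-h^2\Delta_\Gamma)^{1/2}$. We write $\langle a,b\rangle=\int a\cdot\overline b$. For Cauchy data $U=(f,t)$ and $V=(f',t')$ in $X:=H^{1/2}(\Gamma)^d\times H^{-1/2}(\Gamma)^d$ we define
\[
\|U\|_X^2=\omega\|\Lambda^{1/2}f\|^2+\omega^{-1}\|\Lambda^{-1/2}t\|^2,\qquad [U,V]=\langle t,f'\rangle-\langle f,t'\rangle .
\]
Thus $[V,U]=-\overline{[U,V]}$. The Cauchy data of a field $v$ are $\CC^\pm v=(\gamma^\pm v,T^\pm v)$, and we omit the sign when the two agree.

On $\Omega^\pm$ put $\|v\|_{1,\omega}^2=\|\nabla v\|^2+\omega^2\|v\|^2$. The trace theorem gives $\omega\|\Lambda^{1/2}\gamma^\pm v\|^2\lesssim\|v\|_{1,\omega}^2$. Every $f$ has an extension satisfying the reverse inequality, obtained by cutting off $e^{-\omega|r|\Lambda}f$, where $r$ is the signed distance to $\Gamma$. Green's formula and duality then give
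\begin{equation}\label{eq:trace}
\|\CC^\pm v\|_X\lesssim\|v\|_{1,\omega}\qquad\text{whenever }\|Lv\|\le\omega^2\|v\|\text{ in }L^2(\Omega^\pm).
\end{equation}

\section{Layer potentials, Helmholtz BIOs and glancing estimates}\label{s:BIO}

To $U\in X$ we associate the source $s_U\in H^{-2}(\R^d)^d$, supported on $\Gamma$, defined by
\[
\langle s_U,v\rangle=-[U,\CC v]=\langle f,Tv\rangle-\langle t,\gamma v\rangle .
\]
The field $w_U=Gs_U$ is the double layer potential of $f$ minus the single layer potential of $t$. It is the unique radiating solution in $\R^d\setminus\Gamma$ with $\CC^+w_U-\CC^-w_U=U$; see \cite[Ch.~6]{Mc}. By \eqref{eq:G}, away from $\Gamma$ it is built from Helmholtz potentials:
\[
w_U=-\omega^{-2}\nabla\,g_{k_p}\divv s_U+\omega^{-2}\curl\,g_{k_s}\curl s_U .
\]
Let $\{\cdot\}$ denote the mean of the two traces. The four operators of the Calder\'on calculus are collected in the form
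\[
\cf(U,V)=[\{\CC w_U\},V].
\]
With $a_j=|C_d|\,c_j^{-1}k_j^{(d-2)/2}\simeq\omega^{(d-2)/2}$, we define a normalized far field operator $\cF:X\to\cG$ and the Herglotz wave of $g\in\cG$ by
\[
\cF U(\theta)=\sum_ja_j\Pi_j(\theta)\,\widehat{s_U}(k_j\theta),\qquad
u_g(x)=\sum_ja_j\int_\Sp e^{ik_j\theta\cdot x}\,\Pi_j(\theta)g(\theta)\dd\theta .
\]

\begin{lemma}\label{le:diss}
For $U,V\in X$ and $g\in\cG$,
\[
\Im\cf(U,U)=\|\cF U\|^2\simeq\omega\|w_U^\infty\|^2,\qquad [\CC u_g,V]=\langle g,\cF V\rangle .
\]
\end{lemma}

\begin{proof}
Put $U^\pm=\CC^\pm w_U=(f^\pm,t^\pm)$. Then
\[
\cf(U,U)=\tfrac12[U^+,U^+]-\tfrac12[U^-,U^-]+\Re[U^-,U^+],
\]
so $\Im\cf(U,U)=\Im\langle t^+,f^+\rangle-\Im\langle t^-,f^-\rangle$. By Green's formula the second term vanishes and the first equals the power \eqref{eq:power}. By \eqref{eq:ff} this power is $\|\cF U\|^2$. Finally, $\langle\cF V,g\rangle=\langle s_V,u_g\rangle=-[V,\CC u_g]$.
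\end{proof}

Replacing $G$ by $G_*=(-L+\omega^2)^{-1}$ defines in the same way a potential $w_U^*$ and a form $\cf_*$. Since $G-G_*$ has order $-4$, the difference $w_U-w_U^*$ lies in $H^2_{\rm loc}(\R^d)^d$, and
\begin{equation}\label{eq:diff}
\cf(U,V)-\cf_*(U,V)=\langle(G-G_*)s_U,s_V\rangle .
\end{equation}
This form is compact, because $U\mapsto s_U$ is compact from $X$ to $H^{-2}(\R^d)^d$.

\begin{lemma}\label{le:star}
For $U=(f,t)$ put $\widetilde U=(-f,t)$. Then
\[
\omega\|w_U^*\|_{L^2(\R^d)}\lesssim\|U\|_X,\qquad|\cf_*(U,V)|\lesssim\|U\|_X\|V\|_X,\qquad\Re\cf_*(U,\widetilde U)\gtrsim\|U\|_X^2 .
\]
\end{lemma}

\begin{proof}
Write $w=w_U^*$ and let $e=\int_{\R^d\setminus\Gamma}\big(\bm\sigma(w):\nabla\overline w+\omega^2|w|^2\big)$. By Korn's inequality, $e$ is comparable to the sum of $\|w\|_{1,\omega}^2$ over the two sides. Hence \eqref{eq:trace} gives $\|\CC^\pm w\|_X^2\lesssim e$, and in particular $\|U\|_X^2\lesssim e$. Green's formula gives
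\[
e=-\langle\{Tw\},f\rangle-\langle t,\{\gamma w\}\rangle=\Re\cf_*(U,\widetilde U).
\]
Therefore $e\lesssim\|U\|_X\,e^{1/2}$, so $e\simeq\|U\|_X^2$. The three estimates follow.
\end{proof}

We turn to the scalar estimates. The operator $Z:=\Lambda^{-2}$ has its spectrum in $[0,1]$. For a wave speed $c$ and $k=\omega/c$ put
\[
\zeta_c=\frac{c^2}{1+c^2},\qquad q_c(z)=z^2|z-\zeta_c|^\beta,\qquad B_c=q_c(Z)+hI .
\]
The value $z=\zeta_c$ corresponds to $-\Delta_\Gamma=k^2$, that is, to waves that glance along $\Gamma$. Let $\Gamma_r$ be the parallel surfaces of $\Gamma$, and let $\cN=\bigcup_{|r|<r_0}\Gamma_r$ be a fixed tubular neighborhood. The next lemma is proved in the appendix.

\begin{lemma}\label{le:glance}
For every $v\in C^\infty(\overline\cN)$,
\begin{equation}\label{eq:glance}
\|B_c\gamma v\|_{L^2(\Gamma)}\lesssim\|v\|_{L^2(\cN)}+h\|\nabla v\|_{L^2(\cN)}+h\int_{-r_0}^{r_0}\|(\Delta+k^2)v\|_{L^2(\Gamma_r)}\dd r .
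\end{equation}
Moreover, for each fixed $b\in C^\infty(\Gamma)$ we have $\|B_c\,b\,B_c^{-1}\|_{L^2\to L^2}\lesssim1$.
\end{lemma}

The source term in \eqref{eq:glance} is measured in $L^1$ in the normal variable. This allows us to apply the lemma to sources concentrated near $\Gamma$, and so to bound Helmholtz BIOs with no logarithmic loss.

\begin{proposition}\label{pr:scalar}
For each fixed $a\in C_c^\infty(\R^d)$,
\[
\|B_c\,\gamma\,a(hD)\,g_k\,\gamma^*B_c\|_{L^2(\Gamma)\to L^2(\Gamma)}\lesssim h .
\]
\end{proposition}

\begin{proof}
We use Agmon's estimate $\|\langle x\rangle^{-1}g_k\langle x\rangle^{-1}\|_{L^2\to L^2}\lesssim k^{-1}$ \cite{Ag}, which also holds for the incoming resolvent $g_k^*$. The operator $a(hD)$ commutes with $g_k$ and is uniformly bounded on $\langle x\rangle^{-1}L^2$.

Let $F\in L^2(\cN)$, extended by zero, and put $v=\overline a(hD)g_k^*F$. Then $\|v\|_{L^2(\cN)}\lesssim h\|F\|$. The same bound holds for $h\nabla v$, as we see by replacing $a$ with $\xi_ia$. Also $(\Delta+k^2)v=-\overline a(hD)F$. Lemma~\ref{le:glance} therefore gives $\|B_c\gamma v\|\lesssim h\|F\|$.

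Now let $\varphi\in L^2(\Gamma)$ and $w=a(hD)g_k\gamma^*B_c\varphi$. Taking adjoints in the last estimate, for the symbols $a$ and $\xi_ia$, we get
\[
\|w\|_{L^2(\cN)}+h\|\nabla w\|_{L^2(\cN)}\lesssim h\|\varphi\| .
\]
Furthermore $(\Delta+k^2)w=-a(hD)\gamma^*B_c\varphi$. The kernel of $a(hD)$ is $O(h^{-d}(1+|x-y|/h)^{-d-3})$, and $|x-y|\ge|r|$ for $x\in\Gamma_r$ and $y\in\Gamma$. Schur's test gives
\[
\|(\Delta+k^2)w\|_{L^2(\Gamma_r)}\lesssim h^{-1}(1+|r|/h)^{-2}\|\varphi\| ,
\]
and the integral of this in $r$ is $O(\|\varphi\|)$. A second application of Lemma~\ref{le:glance} yields $\|B_c\gamma w\|\lesssim h\|\varphi\|$.
\end{proof}

\section{Boundary integral formulations}\label{s:BIE}

\subsection{Combined formulations}

Let $U=\CC^+u$ be the Cauchy data of the total field. Then $w_U=u-u\inc$ in $\Omega^+$ and $w_U=-u\inc$ in $\Omega$. Hence
\[
\cf(U,V)-\tfrac12[U,V]=-[\CC u\inc,V]\qquad\text{for all }V\in X .
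\]
The form $[\cdot,\cdot]$ has an indefinite imaginary part, and we use the boundary condition to remove it.

In case (D) we have $f=0$, and in case (N) we have $t=0$. So $-\frac12[U,V]$ may be replaced by a Hermitian form, and we set
\begin{equation}\label{eq:aDN}
\af(U,V)=\cf(U,V)+\tfrac\tau2\big(\langle t,f'\rangle+\langle f,t'\rangle\big),\qquad\tau=-1\text{ for (D)},\quad\tau=1\text{ for (N)}.
\end{equation}
In case (P) put $U^\varrho=(f,t/\varrho)$. The potential $w'_{U^\varrho}$ of the second medium equals $-u$ in $\Omega$ and $0$ in $\Omega^+$. Hence $\varrho\,\cf'(U^\varrho,V^\varrho)+\frac12[U,V]=0$, and we set
\begin{equation}\label{eq:aP}
\af(U,V)=\cf(U,V)+\varrho\,\cf'(U^\varrho,V^\varrho).
\end{equation}
In all three cases the exact Cauchy data satisfy
\begin{equation}\label{eq:comb}
\af(U,V)=-[\CC u\inc,V]\qquad\text{for all }V\in X .
\end{equation}

\subsection{Regularized formulations}

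Let $\mathcal Z$ be the set of the numbers $\zeta_c$, where $c$ runs through $c_p,c_s$, and also through $c_p',c_s'$ in case (P). On $\cH:=L^2(\Gamma)^d\times L^2(\Gamma)^d$ we define the regularizing operator
\begin{equation}\label{eq:R}
\cR=\begin{bmatrix}\omega^{-1/2}\Lambda^{-1/2}M&\\&\omega^{1/2}\Lambda^{1/2}M\end{bmatrix},\qquad
M=m(Z)+hI,\qquad m(z)=\prod_{\zeta\in\mathcal Z}|z-\zeta|^\beta .
\end{equation}
It is an isomorphism of $\cH$ onto $X$, and $\|\cR x\|_X=\|Mx\|\lesssim\|x\|$. On a curve, $\cR$ is a Fourier multiplier with respect to arc length. For $\beta=2$, the operator $M$ is a polynomial in $(I-h^2\Delta_\Gamma)^{-1}$.

Let $P$ be the projection of $\cH$ onto its first factor in case (D) and onto its second factor in case (N). Let $P=0$ in case (P). The regularized equation is $\cA x=b$, where
\begin{equation}\label{eq:A}
\langle\cA x,y\rangle=-i\,\af(\cR x,\cR y)+\langle Px,y\rangle,\qquad\langle b,y\rangle=i\,[\CC u\inc,\cR y].
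\end{equation}
We put $\Phi=\cF\cR:\cH\to\cG$.

\begin{proposition}\label{pr:bounded}
For $x,y\in\cH$ we have $|\cf(\cR x,\cR y)|\lesssim\|x\|\,\|y\|$. In case (P) the same holds for $\cf'((\cR x)^\varrho,(\cR y)^\varrho)$.
\end{proposition}

\begin{proof}
The two statements have the same proof, so we consider $\cf$. Choose $\chi_j\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ near the sphere $|\xi|=1/c_j$, and put
\[
G^\flat=\sum_jc_j^{-2}(\chi_j\Pi_j)(hD)\,g_{k_j}.
\]
Comparing symbols in \eqref{eq:G}, we find $G-G_*=G^\flat+\omega^2G_*E(hD)G_*$, where
\[
E(\xi)=\sum_j(c_j^2|\xi|^2+1)^2\left(\frac{1-\chi_j(\xi)}{c_j^2|\xi|^2-1}-\frac1{c_j^2|\xi|^2+1}\right)\Pi_j(\xi)
\]
is a bounded function. By \eqref{eq:diff},
\[
\cf(U,V)=\cf_*(U,V)+\omega^2\langle E(hD)w_U^*,w_V^*\rangle+\langle G^\flat s_U,s_V\rangle .
\]
Lemma~\ref{le:star} bounds the first two terms by a multiple of $\|U\|_X\|V\|_X$.

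For the third term, observe that $s_{\cR x}=\omega^{1/2}\cT^*x$, where
\[
\cT v=\big(M\Lambda^{-1/2}hTv,\,-M\Lambda^{1/2}\gamma v\big).
\]
It therefore suffices to prove $\|\cT G^\flat\cT^*\|\lesssim h$. Fix $j$ and put $c=c_j$. On $[0,1]$ we have $(m(z)+h)z^{3\mp1/4}\lesssim q_c(z)+h$. Consequently
\[
M\Lambda^{\pm1/2}=Y_\pm B_c\Lambda^6\qquad\text{with }\|Y_\pm\|\lesssim1 .
\]
Since $\Lambda^6=(I-h^2\Delta_\Gamma)^3$ is a differential operator, the entries of $\Lambda^6\gamma$ and $\Lambda^6hT$ are finite sums of terms $h^l\,b\,\gamma(hD)^\alpha$, with $l\ge0$ and fixed $b\in C^\infty(\Gamma)$. By the last assertion of Lemma~\ref{le:glance}, each entry of $\cT$ is then a finite sum of operators $YB_c\gamma(hD)^\alpha$ with $\|Y\|\lesssim1$.

It follows that each entry of the $j$th summand of $\cT G^\flat\cT^*$ is a finite sum of operators
\[
Y\,B_c\gamma\,a(hD)g_{k_j}\gamma^*B_c\,\widetilde Y^*,\qquad a\in C_c^\infty(\R^d),\quad\|Y\|,\|\widetilde Y\|\lesssim1 .
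\]
Proposition~\ref{pr:scalar} completes the proof.
\end{proof}

\begin{theorem}\label{th:robust}
In each of the cases (D), (N) and (P), and for every $\omega\ge1$, the following hold.
\begin{enumerate}
\item[(i)] $\|\cA\|\le K$, with $K$ independent of $\omega$.
\item[(ii)] $\Re\langle\cA x,x\rangle\ge\|\Phi x\|^2$ for all $x\in\cH$. If $u\inc=u_g$, then $b=i\Phi^*g$.
\item[(iii)] $\cA$ is invertible, and the solution of $\cA x=b$ satisfies $\cR x=\CC^+u$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition~\ref{pr:bounded}, since the Hermitian term in \eqref{eq:aDN} is uniformly bounded on $X$.

For (ii), let $U=\cR x$. Lemma~\ref{le:diss} gives the formula for $b$ and the identity
\begin{equation}\label{eq:Re}
\Re\langle\cA x,x\rangle=\begin{cases}\|\cF U\|^2+\|Px\|^2&\text{in cases (D) and (N)},\\ \|\cF U\|^2+\varrho\|\cF'U^\varrho\|^2&\text{in case (P)}.\end{cases}
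\end{equation}

For (iii), let $\mathcal S=\operatorname{diag}(-I,I)$, so that $\cR\mathcal Sx=\widetilde U$. We have $\Re\big(i\langle\cA x,\mathcal Sx\rangle\big)=\Re\af(U,\widetilde U)$, and the Hermitian term in \eqref{eq:aDN} does not contribute to this real part. By Lemma~\ref{le:star} and the compactness of \eqref{eq:diff}, the operator $i\mathcal S\cA$ is a compact perturbation of a coercive one. Hence $\cA$ is Fredholm of index zero.

Suppose that $\cA x=0$. By \eqref{eq:Re}, $Px=0$ and $w_U$ has zero far field. Thus $w_U=0$ in $\Omega^+$, which gives $\{\CC w_U\}=-U/2$ and $\cf(U,V)=-\frac12[U,V]$. Also $\af(U,V)=0$ for all $V$. We treat the three cases in turn.

In case (D), $Px=0$ means $f=0$. Then $\af(U,V)=-\langle t,f'\rangle$, so $t=0$. In case (N), $t=0$. Then $\af(U,V)=\langle f,t'\rangle$, so $f=0$. In case (P), \eqref{eq:Re} shows that $w'_{U^\varrho}$ also vanishes in $\Omega^+$. Then $\af(U,V)=-[U,V]$, so $U=0$.

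Thus $\cA$ is injective, and hence invertible. Finally, $x=\cR^{-1}\CC^+u$ satisfies $Px=0$, so it solves $\cA x=b$ by \eqref{eq:comb}.
\end{proof}

\section{Convergence of GMRES}\label{s:GMRES}

Let $\cV\subset\cH$ be a closed subspace with orthogonal projection $\Pi_\cV$, and put $\cA_\cV=\Pi_\cV\cA|_\cV$. The Galerkin equation is $\cA_\cV x=\Pi_\cV b$. The choice $\cV=\cH$ is allowed. GMRES is unrestarted, starts from zero and uses the inner product of $\cH$. For an operator $A$ and data $b$, its $n$th residual has norm
\[
\rho_n(A,b)=\min\{\|\pi(A)b\|:\ \deg\pi\le n,\ \pi(0)=1\}.
\]

\subsection{Residuals}

\begin{lemma}\label{le:poly}
Let $A$ and $\Phi$ be bounded operators with $\|A\|\le K$ and $\Re\langle Ax,x\rangle\ge\|\Phi x\|^2$.
\begin{enumerate}
\item[(i)] If $b=\Phi^*g+b'$, then $\rho_n(A,b)\le(3K/n)^{1/2}\|g\|+\|b'\|+2^{-n}\|b\|$.
\item[(ii)] If $0<\delta\le1$, then $\rho_n(A+\delta,b)\le2e^{-\delta n/(6K+6)}\|b\|$ for every $b$.
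\end{enumerate}
\end{lemma}

\begin{proof}
The operators $e^{-tA}$, $t\ge0$, are contractions. Differentiating $\|e^{-tA^*}y\|^2$ gives
\[
\int_0^\infty\|\Phi e^{-tA^*}y\|^2\dd t\le\tfrac12\|y\|^2 .
\]
Let $t_0=n/(6K)$ and $\psi(z)=t_0^{-1}\int_0^{t_0}e^{-tz}\dd t$. Then $\psi(0)=1$ and $\|\psi(A)\|\le1$. By duality and the Cauchy--Schwarz inequality, $\|\psi(A)\Phi^*g\|\le(2t_0)^{-1/2}\|g\|$. If $\pi$ is the Taylor polynomial of $\psi$ of degree $n$, then
\[
\|\psi(A)-\pi(A)\|\le\sum_{l>n}\frac{(n/6)^l}{l!}\le\sum_{l>n}(e/6)^l\le2^{-n}.
\]
This proves (i). For (ii), argue in the same way with $\psi(z)=e^{-t_0z}$ and $t_0=n/(6K+6)$, using $\|e^{-t_0(A+\delta)}\|\le e^{-t_0\delta}$.
\end{proof}

\begin{lemma}\label{le:plane}
Let $u\inc$ be a plane wave. Then $\|b\|\simeq\omega^{1/2}$. There is a constant $C_0$ such that, for each integer $N\ge C_0\omega$,
\[
b=\Phi^*g+b'\qquad\text{with}\qquad\|g\|\lesssim\omega^{1/2}(N/\omega)^{(d-1)/2},\quad\|b'\|\lesssim e^{-N/2}.
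\]
\end{lemma}

\begin{proof}
Let $u\inc=p\,e^{ik_j\theta\cdot x}$. From \eqref{eq:A},
\[
b=i\big(\omega^{-1/2}M\Lambda^{-1/2}Tu\inc,\,-\omega^{1/2}M\Lambda^{1/2}\gamma u\inc\big).
\]
Hence $\|b\|\lesssim\|\CC u\inc\|_X\lesssim\omega^{1/2}$. For the lower bound it suffices to prove $\|M\gamma u\inc\|\gtrsim1$. Since $M\ge h$, we may assume that $h$ is small.

Fix $z_1\in(\max\mathcal Z,1)$ and let $\Pi$ be the spectral projection of $Z$ for $[z_1,1]$. Then $\|M\varphi\|\gtrsim\|\Pi\varphi\|$ and $\|(I-\Pi)\varphi\|\lesssim\|h^2\Delta_\Gamma\varphi\|$. Choose $x_0\in\Gamma$ maximizing $\theta\cdot x$. Let $\chi\ge0$ be a standard cutoff to the ball of radius $\ell$ about $x_0$, and put $\varphi=\chi\gamma u\inc$. On the support of $\chi$ we have $|\nabla_\Gamma(\theta\cdot x)|\lesssim\ell$. Therefore
\[
\|(I-\Pi)\varphi\|\lesssim(\ell^2+h+h^2\ell^{-2})\,\ell^{(d-1)/2},\qquad\langle\gamma u\inc,\varphi\rangle\gtrsim\ell^{d-1}.
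\]
Since $(d-1)/2<2$, we can fix $\ell$ small so that $|\langle\Pi\gamma u\inc,\varphi\rangle|\gtrsim1$ for all small $h$. This proves the lower bound.

Next let $Y_N(\theta,\cdot)$ be the reproducing kernel of the spherical harmonics of degree at most $N$. Its $L^2$ norm is $O(N^{(d-1)/2})$. Put
\[
g_0(\theta')=a_j^{-1}Y_N(\theta,\theta')\,\Pi_j(\theta')p .
\]
Then $\|g_0\|\lesssim\omega^{1/2}(N/\omega)^{(d-1)/2}$. Fix a ball $\{|x|<R\}$ containing $\overline\Omega$. For $x$ in this ball, Taylor's formula shows that the function $\theta'\mapsto\Pi_j(\theta')p\,e^{ik_j\theta'\cdot x}$ differs on $\Sp$ from a polynomial of degree $N$ by at most $(k_jR)^{N-1}/(N-1)!$. This is $O(e^{-N})$ if $C_0$ is large.

Hence $|u_{g_0}-u\inc|\lesssim N^{(d-1)/2}e^{-N}$ in the ball. Caccioppoli's inequality and \eqref{eq:trace} give $\|\CC(u_{g_0}-u\inc)\|_X\lesssim e^{-N/2}$. By Theorem~\ref{th:robust}(ii) we may take $g=ig_0$.
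\end{proof}

\begin{theorem}\label{th:res}
Consider any of the problems (D), (N) and (P). There is a constant $C$ such that, for every $\omega\ge1$, every incident plane wave, every closed subspace $\cV\subset\cH$ and every $n\ge1$,
\[
\rho_n(\cA_\cV,\Pi_\cV b)\le\frac C{\sqrt n}\Big(1+\frac{\log n}\omega\Big)^{(d-1)/2}\|b\| .
\]
In particular, for $0<\varepsilon\le1/2$ the residual is at most $\varepsilon\|b\|$ after $O(\varepsilon^{-2}\log^{d-1}(1/\varepsilon))$ iterations, uniformly in $\omega$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:robust}, the pair $\cA_\cV$, $\Phi|_\cV$ satisfies the hypotheses of Lemma~\ref{le:poly}. Apply part (i) of that lemma to the projection onto $\cV$ of the decomposition in Lemma~\ref{le:plane}, with $N=\lceil C_0\omega+\log n\rceil$.
\end{proof}

\subsection{Far fields}

A small residual need not mean a small error, because $\|\cA^{-1}\|$ is not controlled. We now estimate the error itself.

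For each $\theta\in\Sp$ choose measurably a real orthonormal basis $p_1=\theta,p_2,\dots,p_d$. This gives one pressure plane wave and $d-1$ shear plane waves with direction $\theta$. We label them by $\nu=(\theta,l)$ and write $\int\!\dd\nu$ for $\sum_l\int_\Sp\!\dd\theta$. Let $u_\nu$ be the total field and $U_\nu=\CC^+u_\nu$. Let $a_\nu\in\{a_p,a_s\}$ be the coefficient of the corresponding wave type. Identifying $g\in\cG$ with its components $g(\nu)=g(\theta)\cdot p_l$, we have
\begin{equation}\label{eq:super}
u_g=\int a_\nu\,g(\nu)\,u\inc_\nu\dd\nu .
\end{equation}
We measure the size of the exact boundary data by
\[
\mathcal D(\omega)=\omega^{-1}\int\|\Lambda U_\nu\|_X^2\dd\nu .
\]
This quantity may be very large at resonant frequencies, but it is bounded on average.

\begin{proposition}\label{pr:mean}
For every $W\ge1$ we have $W^{-1}\int_W^{2W}\mathcal D(\omega)\dd\omega\lesssim1$.
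\end{proposition}

\begin{proof}
Let $H$ be the self-adjoint realization of $-L$ in $L^2(\Omega^+)^d$ with condition (D) or (N). In case (P), let $H$ be the transmission operator in $L^2(\R^d)^d$, with weight $\varrho$ in $\Omega$. All volume integrals in this proof are over the corresponding domain and carry this weight.

Let $F\in L^2$ be supported in a fixed large ball, and let $v$ be the radiating solution of $(H-\omega^2)v=F$. The classical limiting absorption principle states that $(H-\omega^2-i\epsilon)^{-1}F\to v$ in $L^2_{\rm loc}$ as $\epsilon\downarrow0$ \cite{Le}. The spectral theorem and Fatou's lemma then give
\[
\int_0^\infty\Im\langle v,F\rangle\,2\omega\dd\omega\le\pi\|F\|^2 .
\]
By Green's formula, $\Im\langle v,F\rangle$ is the power \eqref{eq:power} radiated by $v$. Green's formula for the pair $v,u_\nu$ gives the reciprocity relation
\[
p_l\cdot v_j^\infty(-\theta)=C_d\,c_j^{-2}k_j^{(d-3)/2}\int F\cdot u_\nu ,
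\]
where $j$ is the type of $\nu$; compare \eqref{eq:ff}. Hence $\Im\langle v,F\rangle=\int a_\nu^2\,|\int F\cdot u_\nu|^2\dd\nu$. By duality, the operator
\[
J\alpha=W^{(d-1)/2}\int_W^{2W}\!\!\int\alpha(\omega,\nu)\,u_\nu\dd\nu\dd\omega
\]
is bounded from $L^2({\rm d}\nu\,{\rm d}\omega)$ to $L^2$ of the ball, uniformly in $W$.

The field $J\alpha$ satisfies the homogeneous boundary or transmission conditions, and $HJ\alpha=J(\omega^2\alpha)$ locally. We apply elliptic regularity up to $\Gamma$ \cite[Ch.~4]{Mc} repeatedly on nested balls, and interpolate for odd orders. This gives $\|J\alpha\|_{H^m}\lesssim W^m\|\alpha\|$ near $\Gamma$, on each side, for every fixed $m$.

Put $\Lambda_W=(I-W^{-2}\Delta_\Gamma)^{1/2}$. The inequality $\|\gamma^+ v\|^2\lesssim\|v\|_{L^2}\|v\|_{H^1}$, applied to derivatives of $J\alpha$, yields
\[
\|\Lambda_W^4\gamma^+J\alpha\|+W^{-1}\|\Lambda_W^4T^+J\alpha\|\lesssim W^{1/2}\|\alpha\| .
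\]
By Weyl's law, the Hilbert--Schmidt norm of $\Lambda_W^{-2}$ satisfies $\|\Lambda_W^{-2}\|_{\rm HS}^2\lesssim W^{d-1}$. So the map $\alpha\mapsto(\Lambda_W^2\gamma^+J\alpha,\,W^{-1}\Lambda_W^2T^+J\alpha)$ has squared Hilbert--Schmidt norm $O(W^d)$. Computing this norm from the kernel, we obtain
\[
W^{d-1}\int_W^{2W}\!\!\int\Big(\|\Lambda_W^2\gamma^+u_\nu\|^2+W^{-2}\|\Lambda_W^2T^+u_\nu\|^2\Big)\dd\nu\dd\omega\lesssim W^d .
\]
For $\omega\in[W,2W]$ the inner integral is at least $\mathcal D(\omega)$, which proves the claim.
\end{proof}

Given $0<\delta\le1$, we say that $\cV$ is \emph{$\delta$-resolving} if
\begin{equation}\label{eq:res}
\|y-\Pi_\cV y\|\le\delta\|\Lambda y\|\qquad\text{for all }y\in H^1(\Gamma)^{2d}.
\end{equation}
The space $\cH$ has this property. So do the eigenfunctions of $-\Delta_\Gamma$ with eigenvalue at most $(\omega/\delta)^2$, and the piecewise constants on a shape-regular mesh whose width is a small multiple of $\delta/\omega$. The last two spaces can be taken of dimension $O((\omega/\delta)^{d-1})$. For plane waves $\|\Lambda b\|\lesssim\|b\|$, so $\|\Pi_\cV b\|\simeq\|b\|$ when $\delta$ is small.

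We consider the shifted Galerkin equation
\begin{equation}\label{eq:shift}
(\cA_\cV+\delta)x_\delta=\Pi_\cV b .
\end{equation}
It is uniquely solvable by Theorem~\ref{th:robust}(ii). The shift does not change the Krylov spaces.

\begin{proposition}\label{pr:shift}
Let $\cV$ be $\delta$-resolving. Let $x_\nu$ and $x_{\nu,\delta}$ solve $\cA x=b$ and \eqref{eq:shift} for the plane wave $\nu$. Then, for every $\omega\ge1$,
\[
\omega^{-1}\int\|\Phi(x_\nu-x_{\nu,\delta})\|^2\dd\nu\lesssim\big(1+\mathcal D(\omega)\big)\,\delta^{1/(2\beta+1)} .
\]
\end{proposition}

\begin{proof}
For $g\in\cG$ let $x$ and $x_\delta$ be the two solutions with $u\inc=u_g$. Define linear maps by $\mathcal Eg=\Phi(x-x_\delta)$ and $\mathcal Ug=\cR x$. By \eqref{eq:super} and $a_\nu^2\simeq\omega^{d-2}$,
\begin{equation}\label{eq:HS}
\|\mathcal E\|_{\rm HS}^2\simeq\omega^{d-2}\int\|\Phi(x_\nu-x_{\nu,\delta})\|^2\dd\nu,\qquad\|\Lambda\mathcal U\|_{\rm HS}^2\simeq\omega^{d-1}\mathcal D(\omega).
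\end{equation}
We estimate $\mathcal Eg$ in two ways.

The first estimate is conservation of energy. Since $b=i\Phi^*g$, we have
\[
\|\Phi x\|^2\le\Re\langle b,x\rangle\le\|g\|\,\|\Phi x\| ,
\]
and the same holds for $x_\delta$. Hence
\begin{equation}\label{eq:E1}
\|\mathcal Eg\|\le2\|g\| .
\end{equation}

For the second estimate put $e=\Pi_\cV x-x_\delta\in\cV$. Then
\[
\langle(\cA+\delta)e,e\rangle=\langle\delta\Pi_\cV x-\cA(x-\Pi_\cV x),e\rangle .
\]
Taking real parts and using \eqref{eq:res}, we get $\|\Phi e\|^2+\delta\|e\|^2\le(1+K)\delta\|\Lambda x\|\,\|e\|$. Therefore $\|\Phi e\|^2\lesssim\delta\|\Lambda x\|^2$. Since $\|\Phi\|^2\le K$, also $\|\Phi(x-\Pi_\cV x)\|\lesssim\delta\|\Lambda x\|$. Thus
\begin{equation}\label{eq:E2}
\|\mathcal Eg\|^2\lesssim\delta\|\Lambda x\|^2 .
\end{equation}

To use \eqref{eq:E2} we must invert $M$, which is small near glancing. Let $\eta_0\in(0,1)$ be less than half the smallest distance between distinct points of $\mathcal Z\cup\{0\}$, and let $0<\eta\le\eta_0$. We claim that there is a spectral projection $Q$ of $Z$ such that
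\begin{equation}\label{eq:Q}
\operatorname{rank}Q\lesssim\eta\,\omega^{d-1},\qquad M\gtrsim\eta^\beta\ \text{ on }\ker Q .
\end{equation}
If $\eta<h$, take $Q=0$, since $M\ge h$. Otherwise let $Q$ correspond to the set $\{z:\operatorname{dist}(z,\mathcal Z)<\eta\}$. The eigenvalues of $(-\Delta_\Gamma)^{1/2}$ involved lie in at most four intervals of length $O(\eta\omega)$ inside $[0,C\omega]$. Each unit interval there contains $O(\omega^{d-2})$ eigenvalues, by the Weyl law with sharp remainder \cite{Ho}. Since $\eta\omega\ge1$, this proves \eqref{eq:Q}.

Let $\cG_0$ be the kernel of the map $g\mapsto Qx$. Its codimension in $\cG$ is $O(\eta\,\omega^{d-1})$. For $g\in\cG_0$,
\[
\|\Lambda x\|\lesssim\eta^{-\beta}\|M\Lambda x\|=\eta^{-\beta}\|\Lambda\mathcal Ug\|_X .
\]
We compute the Hilbert--Schmidt norm of $\mathcal E$ in an orthonormal basis adapted to $\cG_0^\perp\oplus\cG_0$. Using \eqref{eq:E1} on the first summand and \eqref{eq:E2} on the second, we find
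\[
\|\mathcal E\|_{\rm HS}^2\lesssim\eta\,\omega^{d-1}+\delta\eta^{-2\beta}\|\Lambda\mathcal U\|_{\rm HS}^2 .
\]
Now take $\eta=\eta_0\delta^{1/(2\beta+1)}$ and use \eqref{eq:HS}.
\end{proof}

\begin{theorem}\label{th:far}
Consider any of the problems (D), (N) and (P). Let $n\ge2$ and $\delta=n^{-1}\log^2n$, and for each $\omega$ let $\cV$ be $\delta$-resolving. Let $x_{\nu,n}$ be the $n$th GMRES iterate for \eqref{eq:shift} with the plane wave $\nu$, and let $u_{\nu,n}^\infty$ be the far field of the potential with density $\cR x_{\nu,n}$. Then, for every $\omega\ge1$,
\begin{equation}\label{eq:far1}
\int\|u_\nu^\infty-u_{\nu,n}^\infty\|_{L^2(\Sp)}^2\dd\nu\le C\big(1+\mathcal D(\omega)\big)\Big(\frac{\log^2n}n\Big)^{1/(2\beta+1)} .
\end{equation}
If $\cV$ depends measurably on $\omega$, then for every $W\ge1$,
\begin{equation}\label{eq:far2}
\frac1W\int_W^{2W}\!\!\int\|u_\nu^\infty-u_{\nu,n}^\infty\|_{L^2(\Sp)}^2\dd\nu\dd\omega\le C\Big(\frac{\log^2n}n\Big)^{1/(2\beta+1)} .
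\end{equation}
The constant $C$ is independent of $\omega$, $W$, $n$ and $\cV$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:diss} and Theorem~\ref{th:robust}(iii),
\[
\|u_\nu^\infty-u_{\nu,n}^\infty\|^2\simeq\omega^{-1}\|\Phi(x_\nu-x_{\nu,n})\|^2 .
\]
Put $e=x_{\nu,\delta}-x_{\nu,n}$. Then $r=(\cA_\cV+\delta)e$ is the GMRES residual, and $\|\Phi e\|^2+\delta\|e\|^2\le\|r\|\,\|e\|$. Hence $\|\Phi e\|^2\le\|r\|^2/(4\delta)$. Lemma~\ref{le:poly}(ii) and $\|b\|\lesssim\omega^{1/2}$ give
\[
\omega^{-1}\|\Phi e\|^2\lesssim\delta^{-1}e^{-\log^2n/(3K+3)}\lesssim\delta .
\]
Together with Proposition~\ref{pr:shift}, this proves \eqref{eq:far1}. Proposition~\ref{pr:mean} then gives \eqref{eq:far2}.
\end{proof}

\begin{remark}
The incident waves have unit amplitude, so $\|u_\nu^\infty\|^2$ is comparable to the scattering cross section. By Chebyshev's inequality, \eqref{eq:far2} has the following consequence. Given $\varepsilon>0$, one can fix a number of iterations and a number of unknowns per wavelength, once and for all. In every band $[W,2W]$ the far field error is then at most $\varepsilon$, except on a set of pairs $(\omega,\nu)$ of relative measure at most $\varepsilon$. By \eqref{eq:far1}, no average in $\omega$ is needed on any set of frequencies where $\mathcal D$ is bounded.
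\end{remark}

\begin{remark}
With $L=\Delta$, $T=\partial_{\nn}$ and one wave speed for each medium, the same proofs give Theorems~\ref{th:res} and~\ref{th:far} for sound-soft, sound-hard and penetrable acoustic obstacles.
\end{remark}

\section{Conclusions}

Every smooth elastic obstacle in two or three dimensions admits an explicit, robust regularized BIE on which GMRES converges for plane waves at a rate independent of the frequency. This holds in the presence of trapped rays, mode conversion and surface waves. For most frequencies and directions, a fixed number of iterations on a system of size $O(\omega^{d-1})$ also gives the far field to a prescribed accuracy.

The results have limits. The rates are algebraic and we do not claim that the exponents are optimal, so the bounds are pessimistic for small tolerances at moderate frequencies. The error estimate concerns the far field, and we do not know whether the average over frequencies can be dropped for every obstacle. We have not analyzed quadrature or fast summation errors. The proof of Lemma~\ref{le:glance} uses the smoothness of $\Gamma$, and obstacles with edges remain open.

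\appendix
\section{Functional calculus and the glancing estimate}

Parametrize $\cN$ by $y+r\nn(y)$, with volume element $\jmath(r,y)\dd r\dd S(y)$, so that $\jmath(0,\cdot)=1$. Let $\Delta_r$ be the Laplace--Beltrami operator of $\Gamma_r$, transported to $\Gamma$. The operator $\mathsf D_r=\jmath^{1/2}\Delta_r\jmath^{-1/2}$ is self-adjoint and nonpositive in $L^2(\Gamma)$, and $\mathsf D_0=\Delta_\Gamma$. In these coordinates
\begin{equation}\label{eq:lap}
\jmath^{1/2}\Delta\,\jmath^{-1/2}=\partial_r^2+\mathsf D_r+\mathsf V,
\end{equation}
where $\mathsf V$ is a smooth bounded function. Put $Z_r=(I-h^2\mathsf D_r)^{-1}$, so that $0\le Z_r\le I$ and $Z_0=Z$. In this appendix a prime denotes $\partial_r$.

\begin{lemma}\label{le:fc}
Let $\phi$ be the product of a smooth function and $(z-\zeta)_+^\kappa$ or $(\zeta-z)_+^\kappa$, where $\kappa>1$. Then $r\mapsto\phi(Z_r)$ is $C^1$ in operator norm, and
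\[
\|\phi(Z_r)'\|\lesssim1,\qquad\|[\phi(Z),b]\|\lesssim h\quad\text{for fixed }b\in C^\infty(\Gamma).
\]
\end{lemma}

\begin{proof}
The operators $Z_r$ are uniformly bounded from $L^2$ to the semiclassical Sobolev space $H_h^2(\Gamma)$. The identities
\[
Z_r'=Z_r\,h^2\mathsf D_r'\,Z_r,\qquad[Z,b]=Z\,h^2[\Delta_\Gamma,b]\,Z
\]
then give $\|Z_r'\|\lesssim1$ and $\|[Z,b]\|\lesssim h$. By Duhamel's formula, $\|(e^{itZ_r})'\|\lesssim|t|$ and $\|[e^{itZ},b]\|\lesssim h|t|$.

We may cut off $\phi$ outside a neighborhood of $[0,1]$. Then $|\widehat\phi(t)|\lesssim(1+|t|)^{-1-\kappa}$, so $t\widehat\phi(t)$ is integrable. The formula $\phi(Z_r)=(2\pi)^{-1}\int\widehat\phi(t)e^{itZ_r}\dd t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:glance}]
Write $\zeta=\zeta_c$ and define
\[
q_\pm(z)=z^2\big(\pm(z-\zeta)\big)_+^\beta,\qquad Q_\pm(z)=z^3\big(\pm(z-\zeta)\big)_+^{2\beta-1},\qquad S_\pm(z)=\zeta^{-1}z^2\big(\pm(z-\zeta)\big)_+^{2\beta}.
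\]
Since $\beta>1$, Lemma~\ref{le:fc} applies to all six functions. As $q_c=q_++q_-$ and $\|B_c^{-1}\|\le h^{-1}$, the operator
\[
B_c\,b\,B_c^{-1}=b+[q_c(Z),b]B_c^{-1}
\]
is uniformly bounded. This is the last assertion of the lemma.

Denote the right-hand side of \eqref{eq:glance} by $N$. The ordinary trace inequality gives $h\|\gamma v\|\lesssim h^{1/2}N$. It remains to prove $\|q_\pm(Z)\gamma v\|\lesssim N$.

Let $\psi\in C_c^\infty(-r_0,r_0)$ with $\psi(0)=1$, and put $w=\psi\,\jmath^{1/2}v$. Since $h^2k^2+h^2\mathsf D_r=\zeta^{-1}-Z_r^{-1}$, identity \eqref{eq:lap} gives
\begin{equation}\label{eq:ode}
h^2w''+(\zeta^{-1}-Z_r^{-1})w=h^2F,
\end{equation}
where
\[
\int\big(\|w\|^2+\|hw'\|^2\big)\dd r\lesssim N^2,\qquad h\int\|F\|\dd r\lesssim N .
\]
On $(0,1]$ we have
\[
(\zeta^{-1}-z^{-1})Q_\pm=\pm S_\pm,\qquad q_\pm^2\le S_\pm,\qquad q_\pm^2\le Q_\pm\le q_\pm .
\]
From now on these functions are evaluated at $Z_r$.

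\emph{Propagating modes.} Let $e(r)=\langle Q_+hw',hw'\rangle+\langle S_+w,w\rangle$. By \eqref{eq:ode},
\[
e'=\langle Q_+'hw',hw'\rangle+\langle S_+'w,w\rangle+2\Re\langle Q_+hF,hw'\rangle .
\]
The first two terms are $O(\|w\|^2+\|hw'\|^2)$ by Lemma~\ref{le:fc}. The last is $O(h\|F\|\,e^{1/2})$. Since $e$ vanishes near $r=-r_0$, integration gives $\sup e\lesssim N^2+N\sup e^{1/2}$. Hence $\|q_+(Z)\gamma v\|^2\le e(0)\lesssim N^2$.

\emph{Evanescent modes.} Pair \eqref{eq:ode} with $Q_-w$ and integrate by parts in $r$. We obtain
\[
\int\big(\langle Q_-hw',hw'\rangle+\langle S_-w,w\rangle\big)\dd r=-h\int\langle hw',Q_-'w\rangle\dd r-h^2\int\langle F,Q_-w\rangle\dd r .
\]
Put $y=q_-w$ and $Y=\sup_r\|y\|$. Since $\|Q_-w\|\le\|y\|$, the right-hand side is $O(hN^2+hNY)$. The left-hand side is at least $\int(\|q_-hw'\|^2+\|y\|^2)\dd r$. Moreover $hy'=q_-hw'+hq_-'w$, with $\|q_-'\|\lesssim1$. Consequently
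\[
Y^2\le h^{-1}\int\big(\|y\|^2+\|hy'\|^2\big)\dd r\lesssim N^2+NY .
\]
Therefore $\|q_-(Z)\gamma v\|\le Y\lesssim N$, and the proof is complete.
\end{proof}

\end{document}
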